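\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{On Presburger Arithmetic Expanded with Functions of Prescribed Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Presburger arithmetic expanded by a function $f$ is undecidable whenever $f$ is asymptotic to a Hardy field function of superpolynomial and subexponential growth. This answers a question of Brown and Konieczny, who asked about the rounded Hardy field function itself. The same conclusion holds for every $f$ with $f(n)\sim n^c$, where $c>0$ and $c\ne1$. In particular, every operation asymptotic to multiplication destroys decidability, although an operation within any fixed relative error need not. These results follow from a general one: a decidable expansion of Presburger arithmetic has no non-affine differentiable scaling limit. As in Nieuwveld's recent work on the primes, we start from a set of which little more than the size is known, and use differences of its points to obtain arbitrary permutations and thus counter machines.
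\end{abstract}

\maketitle

\section{Introduction}
The first-order theory $\FO(\N;+)$ of the natural numbers with addition, known as Presburger arithmetic, is decidable. It becomes undecidable when the function $n^2$ is added, because squaring defines multiplication. By a theorem of Sem\"enov~\cite{Sem}, it stays decidable when $2^n$ is added. Karimov, Nieuwveld, and Ouaknine~\cite[Problem~1]{KNO} single out the classification of the functions $f$ with $\FO(\N;+,f)$ decidable as a fundamental problem of the area. In this note we ask how much can be read off from the growth of $f$. Does some function asymptotic to $n^2$ keep the theory decidable? What happens between the polynomials and the exponentials?

The undecidability proofs we know of depend on the exact values of $f$, or on its values up to rounding. They cover functions such as $n\lfloor\log n\rfloor$~\cite{CRV}, certain generalised polynomials~\cite{Kon}, many linear recurrence sequences and arithmetic functions~\cite{KNO}, and the $n$th prime~\cite{Nie}.

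The work closest to ours is that of Brown and Konieczny~\cite{BK}. A \emph{Hardy field function} is a function whose germ at $+\infty$ lies in a field of germs that is closed under differentiation. Every function built from $x$, real constants, the field operations, $\exp$ and $\log$ is an example. An eventually positive Hardy field function $F$ has an \emph{order} $\lim_{x\to\infty}\log F(x)/\log x$, which may be infinite. We call $F$ \emph{subexponential} if it is eventually positive and $\log F(x)=o(x)$. Write $\lfloor F\rceil$ for $F$ rounded to the nearest integer. Brown and Konieczny proved that $\FO(\N;+,\lfloor F\rceil)$ is undecidable when $F$ has finite positive order and $F(x)/x$ tends to $0$ or $\infty$. They suggested an approach to the example $2^{\sqrt x}$ and left the general case of intermediate growth open.

\begin{question}[Brown--Konieczny~\cite{BK}]\label{q:BK}
Let $F$ be a subexponential Hardy field function of infinite order. Is $\FO(\N;+,\lfloor F\rceil)$ decidable?
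\end{question}

We show that it never is, and that the leading asymptotic term is all that matters.

\begin{theorem}\label{thm:main}
Let $F$ be a subexponential Hardy field function whose order lies in $(0,1)\cup(1,\infty]$. Then $\FO(\N;+,f)$ is undecidable for every $f\colon\N\to\N$ with $f(n)/F(n)\to1$.
\end{theorem}

For instance, the theorem applies to the partition function, by the asymptotic formula of Hardy and Ramanujan~\cite{HR}. The case $F(x)=x^2$ shows that $\FO(\N;+,*)$ is undecidable for every binary operation with $x*y\sim xy$ as $\min(x,y)\to\infty$. This fails if the relative error is only required to be below a fixed $\eps>0$; see Remark~\ref{rem:sharp}.

For the orders $0$ and $1$, we measure the error against the curvature of $F$.

\begin{theorem}\label{thm:curvature}
Let $F$ be a subexponential Hardy field function such that
\[
W(x):=\min\big(F(x),\,x^2|F''(x)|\big)\to\infty .
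\]
Then $\FO(\N;+,f)$ is undecidable for every $f\colon\N\to\N$ with $f(n)=F(n)+o(W(n))$. The condition $W\to\infty$ holds whenever $|F(x)-\alpha x|/\log x\to\infty$ for all $\alpha\in\R$.
\end{theorem}

Thus a rounded subexponential Hardy field function gives an undecidable theory unless it is within $O(\log x)$ of a linear function. This contains both main theorems of~\cite{BK}. Neither limit on the growth can be dropped, as $2^n$ and $\lfloor\log_2n\rfloor$ give decidable theories. For superlinear $F$, a predicate for the set of values is already enough.

\begin{theorem}\label{thm:set}
Let $F$ be a subexponential Hardy field function with $F(x)/x\to\infty$, and let $P=\{a_n:n\in\N\}\subseteq\N$, where $a_n=F(n)+o(F'(n))$. Then $\FO(\N;+,P)$ is undecidable.
\end{theorem}

All three theorems come from one criterion. Let $\cM$ be an expansion of $\langle\N;+\rangle$. We code integers as differences of natural numbers, and call a family of sets or functions \emph{definable} if a single formula with parameter variables defines all its members. A function $g\colon[0,1]\to\R$ is a \emph{scaling limit} of $\cM$ if there is a definable family of functions $f_{\mathbf z}\colon\N\to\Z$ with the following property. For every $\eps>0$ there are a parameter $\mathbf z$, an integer $M\ge1/\eps$, and reals $\alpha,\beta,\gamma$ with $\gamma\ne0$ such that
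\begin{equation}\label{eq:limit}
\big|f_{\mathbf z}(t)-\alpha-\beta t-\gamma\,g(t/M)\big|\le\eps|\gamma|\qquad(t=0,1,\dots,M).
\end{equation}

\begin{theorem}\label{thm:limit}
If $\cM$ has a scaling limit that is differentiable and not affine, then the first-order theory of $\cM$ is undecidable.
\end{theorem}

There are related results for functions that are given exactly. Differentiable functions recognised by B\"uchi automata are affine~\cite{CRF}. So are the $C^1$ functions definable in a decidable expansion of $\langle\R;<,+\rangle$ that defines an ordering of type $\omega$ on a somewhere dense set~\cite{HW}. In Theorem~\ref{thm:limit}, the structure only has approximations of $g$, and these may converge arbitrarily slowly.

\subsection*{Intuition of the proof.}
Suppose that $f(n)\sim n^2$. One would first try to recover exact multiplication from finite differences of $f$, as in~\cite{BK}. However, an error term $o(n^2)$ can hide all differences taken over short distances.

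Over long distances, differences of $f$ do give an approximate multiplication, and one may try to use that instead. In the limit this only yields the real field, which is decidable. To get further, we need a definable set with many points that are far enough apart for the approximate multiplication to tell them apart. The set $\N$ itself may be much too fine.

We therefore extract such a set from the errors. The structure can draw a nearly straight line of any slope at a large scale, but not at scale $1$. At the last scale at which it fails, some line oscillates everywhere, and we use these oscillations as the marks of a ruler. To state the outcome, call $\phi\colon\N\to\N$ a \emph{path} if $\phi(0)=0$ and $\phi(t+1)-\phi(t)\in\{0,1\}$ for all $t$. Call a set \emph{$u$-separated} if any two of its elements differ by at least $u$.

\begin{lemma}[Ruler lemma]\label{lem:ruler}
Let $\cM$ be as in Theorem~\ref{thm:limit}. There are a definable family $\Phi$ of paths and a definable family $\mathcal D$ of finite subsets of $\N$ with the following property. For every $\eta\in(0,1)$ there are arbitrarily large reals $T$ for which one can find a real $u\ge1$, an integer $S\ge T^2u$, and $D\in\mathcal D$ such that
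\begin{enumerate}[label=\textup{(\alph*)}]
\item $D$ is $u$-separated, has diameter at most $Tu$, and has at least $T^{1-\eta}$ elements, and
\item for every $\lambda\in[0,1]$, some $\phi\in\Phi$ satisfies $|\phi(t)-\lambda t|\le9u$ for $0\le t\le S$.
\end{enumerate}
\end{lemma}

We have no control over where the points of $D$ lie. Nieuwveld~\cite{Nie} met the same obstacle with vectors of prime gaps. His idea is to subtract two of them: by the pigeonhole principle, a large set contains two points whose difference has a prescribed direction. We apply this idea to $D\times D$, using item (a). It shows that quotients of differences of points of $D$, which item (b) lets us compute approximately, become dense at a polynomial rate. We then store an arbitrary permutation in the way one number is approximated by these quotients. Quotients of differences were used over the real field by Hieronymi and Miller~\cite{HM}, and coding by good approximations goes back to Hieronymi~\cite{Hie} and Hieronymi and Tychonievich~\cite{HT}. Our version has to work with finite sets and inexact division.

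Section~\ref{sec:logic} deduces Theorem~\ref{thm:limit} from Lemma~\ref{lem:ruler}. Section~\ref{sec:hardy} derives the other three theorems, and Section~\ref{sec:ruler} proves the lemma.

\section{From a ruler to undecidability}\label{sec:logic}

In this section we take Lemma~\ref{lem:ruler} for granted. We write $|J|$ for the length of an interval $J$.

\subsection{Simulating counter machines}
Consider a definable family of triples $(H,\prec,v)$, where $H\subseteq\N$ is finite, $\prec$ is a linear order on $H$, and $v\colon H\to\N$. A triple \emph{realises} a permutation $\pi$ of $\{1,\dots,k\}$ if $H=\{q_1\prec\dots\prec q_k\}$ and
\[
v(q_i)<v(q_j)\iff\pi(i)<\pi(j).
\]
We say that $\cM$ \emph{has arbitrary permutations} if one such family realises every permutation of every size. The next proposition is a variant of an argument in~\cite{KNO,Nie}, which builds on~\cite{HS}. We include the short proof.

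\begin{proposition}\label{prop:machines}
If $\cM$ has arbitrary permutations, then its first-order theory is undecidable.
\end{proposition}
\begin{proof}
Given a triple in the family and $m\in H$, put
\[
\mathrm{val}(q)=\#\{p\preceq m:v(p)<v(q)\}\qquad(q\succ m).
\]
Listing these values in the order $\prec$ gives a finite sequence of natural numbers. Every non-empty sequence $(t_1,\dots,t_n)$ arises in this way. Indeed, choose an integer $r>\max_it_i$, let $\pi$ assign to each position its rank in the list
\[
1,\ \dots,\ r,\ t_1+\tfrac1{n+1},\ \dots,\ t_n+\tfrac n{n+1},
\]
and take $m=q_r$ in a triple that realises $\pi$.

The successor relation of $\prec$ is first-order, and so is $\mathrm{val}(q)=K$, by a formula computable from $K$. We have $\mathrm{val}(q')=\mathrm{val}(q)+1$ if and only if exactly one $p\preceq m$ satisfies $v(q)\le v(p)<v(q')$. We have $\mathrm{val}(q')=\mathrm{val}(q)$ if and only if $v(p)<v(q)\leftrightarrow v(p)<v(q')$ for all $p\preceq m$.

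Write a configuration of a two-counter machine as the block $(0,\iota,c_1+1,c_2+1)$, where $\iota\ge1$ is the state and $c_1,c_2$ are the counters. With the relations above, we can say that the sequence is a concatenation of such blocks, that the first is initial and the last is halting, and that consecutive blocks obey the program. Quantifying existentially over $m$ and the parameters of the triple gives a sentence that is true exactly when the machine halts. Halting of two-counter machines is undecidable~\cite{Min}.
\end{proof}

\subsection{Quotients of two differences}
Let $\Phi$ and $\mathcal D$ be given by Lemma~\ref{lem:ruler}. For the rest of this section, fix a permutation $\pi$ of $\{1,\dots,k\}$, put $\eta=12^{-k}/8$, and take $T,u,S,D$ from the lemma with $T$ sufficiently large in terms of $k$.

We first define an approximate division. Let $E=\lceil27u\rceil\le28u$. Call $\phi\in\Phi$ \emph{straight} if
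\[
|\phi(t+t')-\phi(t)-\phi(t')|\le E\qquad\text{whenever }t+t'\le S.
\]
For integers $0\le x\le y\le S$ with $y>0$, let $[x:y]$ be the least value of $\phi(S)$ over all straight $\phi\in\Phi$ with $|\phi(y)-x|\le E$. This is first-order in $x,y,S,E$. The following estimate uses Hyers' doubling argument~\cite{Hy}.

\begin{lemma}\label{lem:division}
The number $[x:y]$ exists, lies in $[0,S]$, and satisfies
\[
\left|\frac{[x:y]}S-\frac xy\right|\le\frac{112u}y .
\]
\end{lemma}
\begin{proof}
The path that item (b) provides for $\lambda=x/y$ is straight and has $|\phi(y)-x|\le9u$, so $[x:y]$ exists. Every path has $0\le\phi(S)\le S$.

Let $\phi$ be straight, put $e(t)=\phi(t)-t\phi(S)/S$, and let $B=\max_{0\le t\le S}|e(t)|$. For $t\le S/2$ we have $2|e(t)|\le|e(2t)|+E\le B+E$. For $S/2<t\le S$ we use $e(S)=0$ to get $|e(t)|\le|e(S-t)|+E\le(B+3E)/2$. Hence $B\le3E$. If also $|\phi(y)-x|\le E$, then $|y\phi(S)/S-x|\le4E\le112u$.
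\end{proof}

For $a\in D$ and $r\ge0$, let $Q_a(r)$ consist of $0$ and all numbers $[x:y]$ such that $0\le x\le y$, $y>0$, and each of $x$ and $y$ is a difference of two elements of $D\cap[a-r,a+r]$. Note that $y\le Tu\le S$.

\begin{lemma}\label{lem:quotients}
There is $a\in D$ such that, for all reals $L$ with $T^{8\eta}\le L\le T$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\#Q_a(Lu)\le L^5$, and
\item every real in $[S/4,3S/4]$ is within $SL^{-1/2}$ of an element of $Q_a(Lu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_0\supseteq D$ be a closed interval of length $Tu$, and let $I_{i+1}$ be a closed half of $I_i$ containing at least half of the points of $D\cap I_i$. The sets $D\cap I_i$ are finite, non-empty and decreasing, so they share a point $a$. Put $D'=D\cap[a-Lu,a+Lu]$. Taking the least $i\ge0$ with $2^{-i}T\le L$, we obtain
\[
\#D'\ge2^{-i}T^{1-\eta}\ge\tfrac12LT^{-\eta}\ge\tfrac12L^{7/8}.
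\]
As $D$ is $u$-separated, $\#D'\le2L+1$. Since $L$ is large, $\#Q_a(Lu)\le1+(2L+1)^4\le L^5$.

For (ii), let $\lambda\in[1/4,3/4]$. The numbers $b_1-\lambda b_2$ with $(b_1,b_2)\in D'\times D'$ lie in an interval of length $4Lu$, which we cover by at most $5L$ half-open intervals of length $u$. One of these receives at least $L^{3/4}/20$ pairs. Those pairs have distinct second coordinates, because $D$ is $u$-separated. Subtracting the pair with the smallest second coordinate from the pair with the largest gives $(x,y)$ with
\[
y\ge\big(L^{3/4}/20-1\big)u\ge L^{3/4}u/40\qquad\text{and}\qquad|x-\lambda y|<u.
\]
In particular, $y\ge4u$ and so $0\le x\le y$. By Lemma~\ref{lem:division}, $|[x:y]/S-\lambda|\le113u/y\le L^{-1/2}$.
\end{proof}

\subsection{Storing a permutation in one number}
Fix $a$ as in Lemma~\ref{lem:quotients} and let $Q=\bigcup_rQ_a(r)\subseteq[0,S]$. Order the elements of $Q$ by the least integer $r$ for which they belong to $Q_a(r)$, breaking ties by size, and call this order $\prec$. Its first element is $0$, and each $Q_a(r)$ is an initial segment. Put $\kappa=1/(100k)$, and for $q\in Q\setminus\{0\}$ define
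\[
d(q)=\min_{q'\prec q}|q-q'|\qquad\text{and}\qquad Z(q)=\big[q-2\kappa d(q),\ q+2\kappa d(q)\big].
\]
We look for a number that lies in $k$ of the intervals $Z(q)$, at relative positions dictated by $\pi$, and avoids all the others up to that stage.

\begin{lemma}\label{lem:nested}
There are $0\prec q_1\prec\dots\prec q_k$ in $Q$ and $c\in\N$ such that
\[
d(q_j)\ge Tu\qquad\text{and}\qquad\frac{c-q_j}{d(q_j)}\in\frac\kappa{4k}\big[2\pi(j)-1,\ 2\pi(j)\big]\qquad(1\le j\le k),
\]
and $c\notin Z(q)$ for every other $q\in Q$ with $0\prec q\preceq q_k$.
\end{lemma}
\begin{proof}
Let $L_j=T^{12^{j-k}}$, so that $L_0=T^{8\eta}$, $L_{j+1}=L_j^{12}$ and $L_k=T$. Start with $q_0=0$ and $J_0=[S/4,3S/4]$. We choose $q_1\prec\dots\prec q_k$ such that the intervals
\[
J_j=q_j+\frac{\kappa d(q_j)}{4k}\big[2\pi(j)-1,\ 2\pi(j)\big]\qquad(1\le j\le k)
\]
satisfy $J_0\supseteq J_1\supseteq\dots\supseteq J_k$ and, for $0\le j\le k$,
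\begin{enumerate}[label=(\arabic*)]
\item $J_j$ contains none of $q_0,\dots,q_j$, and all its points are within $2k|J_j|$ of $q_j$;
\item $J_j$ is disjoint from $Z(q)$ for every $q\preceq q_j$ other than $q_0,\dots,q_j$;
\item $|J_j|\ge12SL_j^{-1/2}$.
\end{enumerate}
These conditions hold for $j=0$. Suppose they hold for some $j<k$, and write $\ell=|J_j|$ and $L=L_j$. Call $q\in Q$ \emph{new} if $q\succ q_j$. By (1) and (2), every element of $Q\cap J_j$ is new.

\emph{A point with large $d$.} By (3) and Lemma~\ref{lem:quotients}, some element of $Q_a(Lu)$ is within $\ell/12$ of the midpoint of $J_j$. Starting there, repeatedly move to a nearest $\prec$-earlier element. This walk stays in $Q_a(Lu)$, so it reaches $0\notin J_j$ in at most $L^5$ steps. By the time it first leaves the middle third of $J_j$, it has travelled at least $\ell/12$. Hence there is a new point $p$ in the middle third of $J_j$ with
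\[
d(p)\ge\ell/(12L^5).
\]

\emph{The choice of $q_{j+1}$.} Let $q$ be a new point that maximises $\Psi(q)=8\kappa d(q)-|q-p|$, and set $q_{j+1}=q$. From $\Psi(q)\ge\Psi(p)=8\kappa d(p)$ we get $d(q)\ge d(p)$ and $|q-p|\le8\kappa d(q)$. By (1),
\[
d(q)\le|q-q_j|\le8\kappa d(q)+2k\ell,
\]
so $d(q)\le3k\ell$. Thus all points of $Z(q)$ are within $10\kappa d(q)<\ell/3$ of $p$, and
\[
J_{j+1}\subseteq Z(q)\subseteq J_j .
\]
Together with the definition of $J_{j+1}$, this gives (1) for $j+1$.

\emph{Conditions (2) and (3).} For (2), it is enough to show that $Z(q)\cap Z(q')=\emptyset$ for all new $q'\prec q$. If the two intervals met, then
\[
d(q)\le|q-q'|\le2\kappa\big(d(q)+d(q')\big).
\]
This implies $d(q)\le d(q')/2$ and then $|q-q'|\le3\kappa d(q')$. Therefore
\[
\Psi(q')-\Psi(q)\ge8\kappa\big(d(q')-d(q)\big)-|q-q'|\ge\kappa d(q')>0,
\]
contrary to the choice of $q$. For (3), as $L$ is large in terms of $k$,
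\[
|J_{j+1}|=\frac{d(q)}{400k^2}\ge\frac{\ell}{4800k^2L^5}\ge\frac{SL^{-11/2}}{400k^2}\ge12SL^{-6}=12SL_{j+1}^{-1/2}.
\]

This completes the construction. For $1\le j\le k$ we have $d(q_j)\ge|J_j|\ge|J_k|\ge12ST^{-1/2}\ge Tu\ge1$. In particular, $J_k$ contains an integer, and we take it as $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}, given Lemma~\ref{lem:ruler}]
Take $q_1,\dots,q_k$ and $c$ from Lemma~\ref{lem:nested}, and put $\delta=\min_jd(q_j)$ and $w=\lfloor\kappa S\rfloor$. For $q\in Q\setminus\{0\}$ with $|c-q|\le d(q)$, let $v(q)=\big[\,|c-q|:d(q)\,\big]$. Define
\[
H=\big\{q\in Q:\ 0\prec q\preceq q_k,\ \ d(q)\ge\delta,\ \ |c-q|\le d(q),\ \ v(q)\le w\big\}.
\]
If $v(q)$ is defined and $d(q)\ge\delta$, then Lemma~\ref{lem:division} gives
\[
\left|\frac{v(q)}S-\frac{|c-q|}{d(q)}\right|\le\frac{112}T<\frac\kappa{8k}.
\]
The ratio $|c-q|/d(q)$ is at most $\kappa/2$ for $q=q_1,\dots,q_k$, and it exceeds $2\kappa$ for all other $q$ with $0\prec q\preceq q_k$. Hence $H=\{q_1,\dots,q_k\}$. If $\pi(i)<\pi(j)$, then the ratio at $q_j$ exceeds that at $q_i$ by at least $\kappa/(4k)$, so $v(q_i)<v(q_j)$. Thus $(H,\prec,v)$ realises $\pi$.

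The formulas defining $H$, $\prec$ and $v$ do not depend on $k$ or $\pi$. Their parameters are those of $D$ together with the integers $S,E,a,c,q_k,\delta,w$. For arbitrary values of these parameters, we read an undefined $[x:y]$ as $0$, and the formulas still define a finite linearly ordered set with a function on it. So $\cM$ has arbitrary permutations, and Proposition~\ref{prop:machines} applies.
\end{proof}

\section{Hardy field functions and their values}\label{sec:hardy}

We now deduce Theorems~\ref{thm:main}, \ref{thm:curvature} and~\ref{thm:set} from Theorem~\ref{thm:limit}. In each case the scaling limit is $g(x)=x^2$.

We use two standard facts; see~\cite{Ros}. Every element of a Hardy field has a limit in $\R\cup\{\pm\infty\}$ and is eventually of constant sign. Moreover, every Hardy field is contained in one that contains $\R$ and $x$. Consequently, for a non-zero Hardy field function $G$, l'H\^opital's rule gives
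\[
\lim\frac{\log|G|}{\log x}=\lim\frac{xG'}G\qquad\text{and}\qquad\lim\frac{\log|G|}x=\lim\frac{G'}G .
\]

Let $F$ be a subexponential Hardy field function tending to infinity. If $F$ has finite order, put $h(x)=x$. Otherwise put $h=F/F'$. In the second case the two limits above show that $h=o(x)$ and $h\to\infty$. Hence $h'\to0$, and differentiating $F'=F/h$ gives
\begin{equation}\label{eq:second}
F''=(1-h')F/h^2\sim F/h^2 .
\end{equation}

\begin{lemma}\label{lem:taylor}
Suppose that $W\to\infty$. Then, as $x\to\infty$ and uniformly for $|t|\le h(x)/2$,
\[
\frac{F''(x+t)}{F''(x)}=1+O\!\left(\frac{|t|}{h(x)}\right)+o(1)\qquad\text{and}\qquad W(x+t)=O\big(h(x)^2|F''(x)|\big).
\]
\end{lemma}
\begin{proof}
Suppose first that the order of $F$ is less than some integer $m$. Eventually $|F''|\ge x^{-2}$, because $W\to\infty$. Also $|F''|\le x^m$ eventually, since otherwise two integrations would show that the order of $F$ is at least $m+2$. So $|F''|$ has finite order and $F'''/F''=O(1/x)$. Integrating this gives the first estimate, and the second follows from $W\le x^2|F''|$.

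If $F$ has infinite order, then $h'\to0$ gives $h(x+t)\sim h(x)$. Integrating $F'/F=1/h$ yields $F(x+t)=F(x)\exp(t/h(x)+o(1))$. Both estimates now follow from~\eqref{eq:second} and $W\le F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
Consider the definable family $f_n(t)=f(n+t)$. Fix $\delta\in(0,1/2)$ and let $M=\lfloor\delta h(n)\rfloor$, which tends to infinity with $n$. By Taylor's theorem and Lemma~\ref{lem:taylor}, for $0\le t\le M$,
\[
f(n+t)=F(n)+F'(n)t+\tfrac12F''(n)t^2+\big(O(\delta)+o(1)\big)M^2|F''(n)|,
\]
where the constant in $O(\delta)$ depends only on $F$. Choosing first $\delta$ small and then $n$ large gives~\eqref{eq:limit} with $g(x)=x^2$ and $\gamma=M^2F''(n)/2$. So Theorem~\ref{thm:limit} applies.

For the last assertion, the case $\alpha=0$ gives $F\to\infty$. If $x^2|F''|$ did not tend to infinity, it would be bounded. Then $F'=\alpha+O(1/x)$ for some $\alpha$, and hence $F=\alpha x+O(\log x)$, which is excluded.
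\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F$ has positive order, it tends to infinity. By Theorem~\ref{thm:curvature}, it suffices to show that $F=O(x^2|F''|)$. If the order is infinite, this follows from~\eqref{eq:second} and $h=o(x)$. If the order is a real number $c\notin\{0,1\}$, then $F'\sim cF/x$ has order $c-1$, and so $x^2F''\sim c(c-1)F$.
\end{proof}

With only a predicate, we cannot compute with indices. Instead we reflect a run of consecutive elements of $P$ and compare it with the preceding run. As in~\cite{Nie}, corresponding terms can be recognised because they are much closer to each other than to their neighbours.

\begin{proof}[Proof of Theorem~\ref{thm:set}]
We have $F'\to\infty$, and so $F''>0$ eventually. Moreover, $x^2F''/F'\to\infty$, as otherwise $\log F'$ would be bounded. In particular, $W\to\infty$. We claim that $K=\sqrt{F'/F''}$ tends to infinity and is $o(h)$. If $F$ has infinite order, then $K^2\sim h$ by~\eqref{eq:second}. If $F$ has finite order, then so does $F'$, which gives $F''/F'=O(1/x)$, and we have just seen that $K=o(x)$. This proves the claim.

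Now write $K=K(n)$ and $\Delta=F'(n)$. For $|i|\le K$, Lemma~\ref{lem:taylor} gives $F''(n+i)\sim\Delta/K^2$ and hence $F'(n+i)\sim\Delta$. Therefore, uniformly for integers $|i|\le K$,
\begin{equation}\label{eq:run}
a_{n+i}=a_n+i\Delta+\tfrac12(i/K)^2\Delta+o(\Delta).
\end{equation}
In particular, $(a_n)$ is eventually strictly increasing. So for large $n$ the numbers in~\eqref{eq:run} are consecutive elements of $P$, with gaps $(1+o(1))\Delta$.

Let $f_z(t)$ be the distance from $2z-p$ to $P$, where $p$ is the least element of $P$ with $p\ge z+t$. This family is definable in $\langle\N;+,P\rangle$. Take $z=a_n$, $M=\lfloor K\Delta/3\rfloor$ and $0\le t\le M$. Then $p=a_{n+i}$ with $i=t/\Delta+O(1)$, and $0\le i\le K/2$ for large $n$. By~\eqref{eq:run},
\[
2z-p=a_{n-i}-(i/K)^2\Delta+o(\Delta).
\]
As $(i/K)^2\le1/4$, the element of $P$ nearest to $2z-p$ is $a_{n-i}$. Hence
\[
f_z(t)=(i/K)^2\Delta+o(\Delta)=\tfrac19\Delta\,(t/M)^2+o(\Delta)
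\]
uniformly in $t$. Thus $x^2$ is a scaling limit, and Theorem~\ref{thm:limit} applies.
\end{proof}

\begin{remark}
The partition function satisfies $p(n)=F(n)+O(F(n)^{2/3})$, where $F$ is the first term of the Hardy--Ramanujan expansion~\cite{HR}. This $F$ is a Hardy field function with $F'\asymp F/\sqrt x$. So Presburger arithmetic with a predicate for the partition numbers is undecidable as well.
\end{remark}

\begin{remark}\label{rem:sharp}
Fix $r\ge1$, and let $\tilde n$ be obtained from $n$ by setting all but its leading $r$ binary digits to zero. Then $(1-2^{1-r})n\le\tilde n\le n$, and $\tilde n=a2^j$ with $a<2^r$. A finite case distinction over the possible values of $a$ defines the operation $x*y=\tilde x\tilde y$ in $\langle\N;+,n\mapsto2^n\rangle$, whose theory is decidable~\cite{Sem}. Hence, for every $\eps>0$, some operation with $(1-\eps)xy\le x*y\le xy$ gives a decidable expansion of Presburger arithmetic.
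\end{remark}

\section{Proof of Lemma~\ref{lem:ruler}}\label{sec:ruler}

Let $g$ be a differentiable, non-affine scaling limit of $\cM$, with family $(f_{\mathbf z})$. We first construct $\Phi$ from the tangent lines of $g$. Given a family $\Phi$ of paths and $\theta>0$, call a positive integer $S$ \emph{$\theta$-good} if for every $\lambda\in[0,1]$ there is $\phi\in\Phi$ with
\[
|\phi(t)-\lambda t|\le\theta S\qquad(0\le t\le S).
\]
The \emph{shifts} of a path $\phi$ are the paths $t\mapsto\phi(j+t)-\phi(j)$ with $j\in\N$.

\begin{lemma}\label{lem:slopes}
There is a definable family $\Phi$ of paths, closed under shifts, such that for every $\eps>0$ some integer $N\ge1/\eps$ is $\eps$-good.
\end{lemma}
\begin{proof}
For parameters $\mathbf z,m,n,n',N$, write
\[
B_n(t)=f_{\mathbf z}(n+t)-f_{\mathbf z}(n)-f_{\mathbf z}(m+t)+f_{\mathbf z}(m).
\]
Let $G(t)$ be the least $w\in\{0,\dots,N\}$ that minimises $|B_{n'}(w)-B_n(t)|$, and put
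\[
\psi(t)=\min_{0\le t'\le N}\big(G(t')+\max(t-t',0)\big).
\]
Each function under the minimum has increments in $\{0,1\}$, and hence so does $\psi$. Let $\Phi$ consist of the paths $t\mapsto\psi(j+t)-\psi(j)$ for all $j$ and all parameters. This family is definable and closed under shifts.

As $g$ is not affine, there are $a,b\in(0,1)$ with $\mu:=g'(b)-g'(a)\ne0$. Fix $\eps>0$ and a finite set $\Lambda\subseteq[0,1]$ that contains $1$ and comes within $\eps$ of every point of $[0,1]$. By Darboux's theorem, for each $\lambda\in\Lambda$ there is $c_\lambda\in(0,1)$ with $g'(c_\lambda)-g'(a)=\lambda\mu$. Choose $\delta>0$ such that, for $c=a$ and for all $c=c_\lambda$, we have $c+\delta\le1$ and
\[
|g(c+x)-g(c)-g'(c)x|\le\eps|\mu|\delta\qquad(0\le x\le\delta).
\]

Take $\mathbf z,M,\gamma$ as in~\eqref{eq:limit}, with a much smaller number $\eps'$ in place of $\eps$. Set $N=\lfloor\delta M\rfloor$, $m=\lfloor aM\rfloor$, $n_\lambda=\lfloor c_\lambda M\rfloor$ and $\rho=\gamma\mu/M$. The terms $\alpha+\beta t$ of~\eqref{eq:limit} cancel in $B_n$. Since $g$ is uniformly continuous, we obtain, as $\eps'\to0$,
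\[
|B_{n_\lambda}(t)/\rho-\lambda t|\le\big(2\eps\delta+o(1)\big)M\qquad(\lambda\in\Lambda,\ 0\le t\le N).
\]
Choose $\eps'$ so small that the right-hand side is at most $3\eps N$ and $N\ge1/\eps$.

Now let $n=n_\lambda$, $n'=n_1$ and $0\le t\le N$. The choice $w=\lfloor\lambda t\rfloor$ gives $|B_{n'}(w)-B_n(t)|\le(1+6\eps N)|\rho|$. The minimiser does at least as well, so
\[
|G(t)-\lambda t|\le1+12\eps N\le13\eps N .
\]
The same bound holds for $\psi$, because $\psi(t)\le G(t)$ and $\max(t-t',0)\ge\lambda(t-t')$. Thus the path $\psi(t)-\psi(0)$ is within $26\eps N$ of $\lambda t$ on $[0,N]$. By the choice of $\Lambda$, the integer $N$ is $27\eps$-good. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

Fix this family $\Phi$. A \emph{gap} of a set $Y\subseteq\N$ is an open interval between two consecutive elements of $Y$. A closed interval $I$ of positive length is \emph{$R$-fine} for $Y$ if its endpoints lie in $Y$ and every gap of $Y$ in $I$ has length at most $|I|/R$. The next lemma turns the failure of goodness into a definable set that is both separated and fine.

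\begin{lemma}\label{lem:oscillation}
There is a definable family $\mathcal Y$ of subsets of $\N$ with the following property. For all $\theta\in(0,1/2)$ and integers $R\ge1$, there are an integer $A\ge1$, an $A$-separated set $Y\in\mathcal Y$, and an $R$-fine interval $I$ for $Y$ such that every integer $S$ with $8A/\theta\le S\le9|I|/\theta$ is $\theta$-good.
\end{lemma}
\begin{proof}
For $\phi\in\Phi$ and $h,y,A\in\N$, put $\sigma(a)=\phi(a+h)-\phi(a)$. Let $Y$ be the set of all $a$ such that $\sigma(a)=y$, and the least $b>a$ with $\sigma(b)\in\{y,y+A\}$ exists and satisfies $\sigma(b)=y+A$. Let $\mathcal Y$ be the family of these sets. Since $|\sigma(a+1)-\sigma(a)|\le1$, the set $Y$ is $A$-separated. The choice $h=y=A=0$ shows that $\N\in\mathcal Y$.

\emph{The last scale that is not good.} Put $K=3R+4$, $r=\lceil16/\theta\rceil$ and $\eps=\theta^2/(200K^r)$. Take an $\eps$-good integer $N\ge1/\eps$, and let $n=\lceil16\eps N/\theta\rceil$. Then $n\le17\eps N/\theta$, so
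\[
K^rn\le\theta N/9 .
\]
The integer $1$ is not $\theta$-good, as the slope $1/2$ shows. Let $s$ be the largest integer in $[1,N]$ that is not $\theta$-good. All integers in $[\eps N/\theta,N]$ are $\theta$-good, so $s<n$. It suffices to find an $A$-separated $Y\in\mathcal Y$ and an $R$-fine interval $I\subseteq[0,K^rn]$ with $\theta s<8A$. Indeed, every $S$ in the stated range then satisfies $s<S\le N$.

If $\theta s<4$, take $Y=\N$, $A=1$ and $I=[0,R]$. Otherwise let $A=\lfloor\theta s/4\rfloor$, so that
\[
4A\le\theta s<8A .
\]
Let $\lambda$ be a slope witnessing that $s$ is not $\theta$-good. Choose $\phi\in\Phi$ such that $e(t)=\phi(t)-\lambda t$ satisfies $|e|\le\eps N$ on $[0,N]$. Note that $|e(t+1)-e(t)|\le1$ for all $t$.

\emph{Large increments.} For each $a\in\N$, the shift of $\phi$ by $a$ lies in $\Phi$. So there is $t\le s$ with $|e(a+t)-e(a)|>\theta s\ge4A$. Rounding $t$ down to a multiple $h$ of $A$, we find $0<h\le s$ and a sign $\xi\in\{-1,1\}$ with
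\begin{equation}\label{eq:high}
\xi\big(e(a+h)-e(a)\big)>3A .
\end{equation}
Give $a$ the colour $(h,\xi)$. There are at most $2s/A\le r$ colours.

Split the integers in $[0,K^rn)$ into $K$ consecutive blocks of equal size. If some colour occurs in this range but is missing from one block, pass to that block and repeat. Each repetition removes a colour, so we stop after at most $r-1$ of them. We obtain $K$ consecutive blocks of a common size $n'\ge n$ and a colour $(h,\xi)$ that occurs in each of them.

\emph{Small increments.} Each of these blocks also contains a point $a$ with
\begin{equation}\label{eq:low}
\xi\big(e(a+h)-e(a)\big)\le A .
\end{equation}
Otherwise, sum the opposite inequality over a progression of $\lceil n/h\rceil$ points of the block with difference $h$. All arguments of $e$ are at most $K^rn+s\le N$, and the sum telescopes to give the contradiction
\[
2\eps N>An/h\ge An/s>\theta n/8\ge2\eps N .
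\]

\emph{The set $Y$.} The function $\sigma(a)=\lambda h+e(a+h)-e(a)$ is integer-valued and moves in steps of size at most $1$. By~\eqref{eq:high} and~\eqref{eq:low}, on each block it takes every integer value in the interval $\lambda h+\xi[A,3A]$. This interval has length $2A\ge A+1$, so it contains integers $y$ and $y+A$. Let $Y\in\mathcal Y$ be the set given by $\phi,h,y,A$.

The union of any two adjacent blocks meets $Y$. To see this, start at a point of the first block where $\sigma=y$, and let $b$ be the first later point where $\sigma=y+A$. Then $b$ lies in the union, and the last point before $b$ where $\sigma=y$ belongs to $Y$. Let $I$ be the convex hull of the points of $Y$ in the $K$ blocks. The gaps of $Y$ in $I$ are shorter than $3n'$, while $|I|\ge(K-4)n'=3Rn'$. So $I$ is $R$-fine.
\end{proof}

The gaps of $Y$ may have very different lengths. We now pass to a subinterval in which many of them are long, while keeping the relevant ratio $T$ bounded in terms of $R$ and $\eta$.

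\begin{lemma}\label{lem:gaps}
Let $\eta\in(0,1)$, let $R$ be sufficiently large in terms of $\eta$, and let $I$ be $R$-fine for $Y\subseteq\N$. Then there are an $R$-fine interval $J\subseteq I$ and a real $T\in[R,R^{2/\eta}]$ such that at least $T^{1-\eta}$ gaps of $Y$ in $J$ have length at least $|J|/T$.
\end{lemma}
\begin{proof}
Let $J$ be a shortest $R$-fine subinterval of $I$, and put $\ell=|J|$ and $T_1=R^{2/\eta}$. Let $\nu(T)$ be the number of gaps in $J$ of length at least $\ell/T$. Then $\nu(T)=0$ for $T<R$. Suppose that $\nu(T)<T^{1-\eta}$ for all $T\in[R,T_1]$. The gaps of length at least $\ell/T_1$ then have total length
\[
\frac{\ell\,\nu(T_1)}{T_1}+\ell\int_R^{T_1}\frac{\nu(T)}{T^2}\,dT\le\ell\left(R^{-2}+\frac{R^{-\eta}}\eta\right).
\]
Remove these gaps from $J$, and remove the leftmost gap too, whose length is at most $\ell/R$. For large $R$, what is left has total length at least $\ell/2$. It consists of at most $\nu(T_1)+2\le3T_1^{1-\eta}$ closed intervals with endpoints in $Y$. The longest of them has length at least
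\[
\frac{\ell}{6T_1^{1-\eta}}=\frac{R^2}6\cdot\frac\ell{T_1}\ge R\cdot\frac\ell{T_1},
\]
and all its gaps are shorter than $\ell/T_1$. So it is $R$-fine and shorter than $J$, a contradiction.
\end{proof}

It remains to put the three lemmas together.

\begin{proof}[Proof of Lemma~\ref{lem:ruler}]
Let $\Phi$ be as in Lemma~\ref{lem:slopes}. For $Y\in\mathcal Y$, a bounded interval $J$ with integer endpoints, and $w\in\N$, consider the set of left endpoints of the gaps of $Y$ in $J$ that have length at least $w$. These finite sets form a definable family $\mathcal D$.

Given $\eta$, take a large integer $R$ and put $\theta=R^{-4/\eta}$. Lemma~\ref{lem:oscillation} gives $A$, $Y$ and $I$, and Lemma~\ref{lem:gaps} then gives $J\subseteq I$ and $T\in[R,R^{2/\eta}]$. Let $D\in\mathcal D$ correspond to $Y$, $J$ and $w=\lceil|J|/T\rceil$, and set
\[
u=\max\big(A,\,|J|/T\big)\qquad\text{and}\qquad S=\lceil8u/\theta\rceil .
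\]
The set $D$ is $u$-separated, has diameter at most $|J|\le Tu$, and has at least $T^{1-\eta}$ elements. This is (a).

As $A\le u\le|I|$, we have $8A/\theta\le S\le9|I|/\theta$. So $S$ is $\theta$-good, and $\theta S\le9u$ gives (b). Finally, $S\ge u/\theta\ge T^2u$, and $T\ge R$ can be made arbitrarily large.
\end{proof}

\section{Discussion}

Our proofs reduce the halting problem to the theories in question, but they do not define multiplication. We do not know whether $\langle\N;+,f\rangle$ defines multiplication for every $f$ with $f(n)\sim n^2$. The argument works at a scale $u$ that depends on the error term of $f$, and it gives no link between that scale and scale $1$.

The orders $0$ and $1$ must be excluded from Theorem~\ref{thm:main}, because of $\lfloor\log_2n\rfloor$ and $n$. We do not know which other functions of these orders are asymptotic to a function with a decidable theory. A natural test case is $n\log n$, where Theorem~\ref{thm:curvature} tolerates an error $o(n)$ but not $o(n\log n)$. The $n$th prime is $n(\log n+\log\log n-1)+o(n)$, so the undecidability of its theory needs no information on prime gaps. Nieuwveld~\cite{Nie} uses such information to reach the stronger conclusion that multiplication is definable.

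At exponential growth, the leading term no longer determines the answer. The function $f(n)=2^n+\lfloor\sqrt n\rfloor$ is asymptotic to $2^n$, yet $2f(n)-f(n+1)\sim\sqrt n$, and so $\FO(\N;+,f)$ is undecidable by Theorem~\ref{thm:main}.

For predicates, Theorem~\ref{thm:set} needs an error that is small compared with the gaps, since the counting function of a set need not be definable from the set. It would be interesting to know whether a sufficiently precise asymptotic formula for the counting function, such as the prime number theorem with its classical error term, forces undecidability by itself.

\end{document}
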